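\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\N{{\mathbb{N}}}
\def\R{{\mathbb{R}}}

\begin{document}

\title[A short proof for fusion frame Sigma-Delta quantization]{Low-bit Sigma-Delta quantization of any order\\ for fusion frames: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gao, Krahmer, and Powell that fusion frames admit stable Sigma-Delta $(\Sigma\Delta)$ quantizers of every order with ${\rm dim}(W_n)+1$ output values on each subspace $W_n$. The block operators in their construction are all polynomials in a single contraction, so the order condition follows from one division of scalar polynomials. The argument also yields the best constant in the order condition that is valid for all fusion frames.
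\end{abstract}

\maketitle

\section{Introduction}

A fusion frame encodes a vector $x\in\R^d$ by its orthogonal projections $y_n$ onto a redundant family of subspaces $W_n$, see \cite{CK,CKL}. To store or transmit these measurements, one must replace each $y_n$ by an element $q_n$ of a finite alphabet in $W_n$. In the sensor network model of Jiang and Powell \cite{JP}, a sensor may share analog data with a few neighbors, but can send only a few bits to the station that reconstructs $x$. This calls for very small alphabets, together with a rule that lets each sensor compensate for the rounding errors of its predecessors.

Sigma-Delta quantization, which goes back to \cite{IYM}, is such a rule. For scalar samples, Daubechies and DeVore \cite{DD} built stable one-bit schemes of all orders. G\"unt\"urk \cite{G} obtained exponential accuracy using sparse feedback filters, and these filters were optimized by Deift, G\"unt\"urk, and Krahmer \cite{DGK}. For recent progress on scalar stability, see \cite{JKL}. The method was adapted to finite frames in \cite{BPY,BLPY} and to fusion frames in \cite{JP}, where orders above one needed large alphabets.

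Gao, Krahmer, and Powell \cite{GKP} removed this restriction by combining simplex alphabets with G\"unt\"urk's filters. Their result consists of a stability theorem and an order theorem. Most of the work lies in the latter, and theirs is the only earlier proof of it that we know. It computes the entries of the inverse powers of a block difference operator, imports a binomial identity from the proof of \cite[Proposition 6.1]{G} to show that a certain block matrix is banded, and then estimates that matrix entry by entry.

None of these steps is needed. Although the projections $P_n$ onto the subspaces $W_n$ do not commute, they enter the order condition only through the operator
$$Z(w_1,\dots,w_N)=(0,P_2w_1,\dots,P_Nw_{N-1}),$$
which has norm at most one. The difference operator is $I-Z$, and the feedback operator is $h(Z)$ for a scalar polynomial $h$. The order theorem thus reduces to the divisibility of $1-h(z)$ by $(1-z)^r$, which follows at once from Lagrange's interpolation formula.

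This note contains the following:
\begin{itemize}
\item We prove both theorems of \cite{GKP}, for the same algorithm and the full range of parameters, see Theorems \ref{stab-thm} and \ref{ord-thm}. No result from the quantization literature is assumed.
\item As a supplement, which the two theorems do not use, we give explicit constants in Section \ref{const-sec}. These match or improve the ones that appear in the proof in \cite{GKP}.
\end{itemize}

Our contribution is the reduction to polynomials in $Z$. The scalar ideas behind it are known: the filter is G\"unt\"urk's, and its moment conditions, the factorization of its transfer function, and a limiting argument like our Step 3 in Section \ref{pf-sec} are all discussed in \cite[Sections 2.1 and 2.4]{DGK}. For stability we keep the induction of \cite{GKP} and shorten its algebra by completing a square.

\section{Fusion frames and quantization}

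This section fixes notation and proves the one geometric fact that we need.

\subsection{Fusion frames and direct sums}

Let $W_1,W_2,\dots$ be nonzero subspaces of $\R^d$, with orthogonal projections $P_1,P_2,\dots$. Write $X_N=\bigoplus_{n=1}^N W_n$, with norm $\|w\|=(\sum_{n=1}^N\|w_n\|^2)^{1/2}$. Vectors in $\R^d$ carry the Euclidean norm, and linear maps carry the operator norm. For a polynomial $p$, we write $\|p\|_1$ for the sum of the absolute values of its coefficients.

The family $\{W_n\}_{n=1}^N$ is an (unweighted) {\em fusion frame} if the {\em analysis operator} $T_N:\R^d\to X_N$, $T_Nx=\{P_nx\}_{n=1}^N$, is injective. This property plays no role before Section \ref{rec-sec}.

\subsection{Quantization}

A {\em simplex alphabet} in an $m$-dimensional space $W$ consists of unit vectors $u_1,\dots,u_{m+1}\in W$ with $\langle u_j,u_k\rangle=-1/m$ for $j\neq k$. To obtain one, project the standard basis of $\R^{m+1}$ onto the hyperplane orthogonal to $(1,\dots,1)$, normalize, and identify the hyperplane isometrically with $W$. Every simplex alphabet has the same Gram matrix as this example, and so, like the example, it spans $W$ and sums to zero.

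The next lemma is a form of the standard covering property of the regular simplex, cf. \cite[Lemma 2.1]{GKP}.

\begin{lemma}\label{simplex-lemma}
If $\{u_k\}_{k=1}^{m+1}$ is a simplex alphabet in $W$, then every $w\in W$ satisfies
$$\min_k\|w-u_k\|^2\leq\|w\|^2-\frac{2}{m}\|w\|+1.$$
\end{lemma}

\begin{proof}
Write $-w=\sum_k\lambda_ku_k$. Since $\sum_k u_k=0$, we may subtract the smallest coefficient from all of them, so that $\lambda_k\geq0$ for all $k$ and $\lambda_j=0$ for some $j$. Then $\langle w,u_j\rangle=\frac1m\sum_k\lambda_k\geq\frac1m\|w\|$ by the triangle inequality. Now expand $\|w-u_j\|^2$.
\end{proof}

\section{Fusion frame Sigma-Delta quantization}

For each $n$, fix a simplex alphabet $\mathcal{A}_n\subset W_n$, and let $Q_n:W_n\to\mathcal{A}_n$ send each vector to a nearest element of $\mathcal{A}_n$, with ties broken arbitrarily. An element of $\mathcal{A}_n$ costs $\log_2({\rm dim}(W_n)+1)$ bits.

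\begin{definition}[The algorithm of \cite{GKP}]
Let $H_{n,j}:\R^d\to W_n$ be linear maps, for $n\geq1$ and $1\leq j\leq L$, and put $v_n=0$ for $n\leq0$. From inputs $y_n\in W_n$, compute for $n=1,2,\dots$
\begin{equation}\label{alg}
s_n=y_n+\sum_{j=1}^LH_{n,j}v_{n-j},\qquad q_n=Q_n(s_n),\qquad v_n=s_n-q_n.
\end{equation}
\end{definition}

Define $\mathcal{H}_N:X_N\to X_N$ by $(\mathcal{H}_Nw)_n=\sum_{j=1}^LH_{n,j}w_{n-j}$, where $w_k=0$ for $k\leq0$. Viewing the first $N$ inputs, outputs, and states as vectors $y,q,v\in X_N$, we see from \eqref{alg} that
\begin{equation}\label{noise}
y-q=(I-\mathcal{H}_N)v.
\end{equation}
The next two sections deal in turn with $v$ and with $I-\mathcal{H}_N$.

\section{Stability}

The first theorem bounds the states. It is \cite[Theorem 4.1]{GKP}, except that $d^\star$ and $\alpha$ are allowed to be upper bounds rather than exact maxima.

\begin{theorem}\label{stab-thm}
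Let $d^\star\in\N$ and $0<\delta<1/d^\star$. Put $a=1/d^\star$, $b=a-\delta$, and
$$\alpha_1=\sqrt{\frac{1-2a\delta+\delta^2}{1-a^2}}=\sqrt{1+\frac{b^2}{1-a^2}},\qquad \alpha_2=\frac{b+\sqrt{b^2+4}}{2},$$
with $\alpha_1=\infty$ if $d^\star=1$. Both numbers exceed $1$. Let $1<\alpha\leq\min\{\alpha_1,\alpha_2\}$, and assume that
$${\rm dim}(W_n)\leq d^\star,\qquad \|y_n\|\leq\delta,\qquad \sum_{j=1}^L\|H_{n,j}\|\leq\alpha\qquad(1\leq n\leq N).$$
Then the states in \eqref{alg} obey
$$\|v_n\|\leq C:=\frac{b\alpha}{\alpha^2-1}\qquad(1\leq n\leq N).$$
\end{theorem}

\begin{proof}
The hypothesis $\alpha\leq\alpha_2$ gives $\alpha^2-1\leq b\alpha$, that is, $C\geq1$. The hypothesis $\alpha\leq\alpha_1$ gives
\begin{equation}\label{alpha1}
1-a^2\leq\frac{b^2}{\alpha^2-1}=C^2-\frac{C^2}{\alpha^2}.
\end{equation}
Assume inductively that $\|v_k\|\leq C$ for $k<n$, and let $t=\|s_n\|$. Then $t\leq\delta+\alpha C$, so $t-a\leq\alpha C-b=C/\alpha$. By Lemma \ref{simplex-lemma},
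$$\|v_n\|^2\leq t^2-2at+1=(t-a)^2+1-a^2.$$
If $t\leq a$, this is at most $1\leq C^2$. If $t>a$, it is at most $C^2/\alpha^2+1-a^2$, which is at most $C^2$ by \eqref{alpha1}.
\end{proof}

\section{$r$th order algorithms and feasibility}\label{ord-sec}

The difference operator $D_N:X_N\to X_N$ is given by $(D_Nw)_1=w_1$ and $(D_Nw)_n=w_n-P_nw_{n-1}$ for $n\geq2$.

\begin{definition}[Order and feasibility, \cite{GKP}]
The algorithm \eqref{alg} has {\em order $r$} if there are operators $G_N:X_N\to X_N$ such that
\begin{equation}\label{order}
I-\mathcal{H}_N=D_N^rG_N\ \hbox{ for all }N,\qquad\hbox{and}\qquad\sup_N\|G_N\|<\infty.
\end{equation}
It is {\em $\epsilon$-feasible} if $\sum_{j=1}^L\|H_{n,j}\|\leq1+\epsilon$ for all $n$.
\end{definition}

For $r,\sigma\in\N$, G\"unt\"urk's filter \cite{G} has positions and weights
\begin{equation}\label{nodes}
n_j=1+\sigma(j-1)^2,\qquad d_j=\prod_{\substack{1\leq i\leq r\\ i\neq j}}\frac{n_i}{n_i-n_j}\qquad(1\leq j\leq r).
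\end{equation}
We record it as a polynomial of degree $L=n_r$,
\begin{equation}\label{h-def}
h(z)=\sum_{j=1}^rd_jz^{n_j}=\sum_{l=1}^Lh_lz^l.
\end{equation}
The feedback operators of \cite{GKP} are
\begin{equation}\label{H-def}
H_{n,l}=\begin{cases}h_l\,P_nP_{n-1}\cdots P_{n-l+1},&\hbox{if }n>l,\\ 0,&\hbox{if }n\leq l.\end{cases}
\end{equation}
The following result contains \cite[Theorem 5.2]{GKP}.

\begin{theorem}\label{ord-thm}
Let $r\in\N$ and $\epsilon>0$, and run the algorithm \eqref{alg} with the operators \eqref{H-def}. It has order $r$ for every $\sigma\in\N$, and it is $\epsilon$-feasible for all sufficiently large $\sigma$. Neither the bound on $\|G_N\|$ nor the threshold for $\sigma$ depends on $d$ or on the subspaces $W_n$.
\end{theorem}

Taking $\epsilon=\alpha-1$ with $\alpha$ as in Theorem \ref{stab-thm}, we obtain a stable algorithm of any prescribed order that uses $\log_2({\rm dim}(W_n)+1)$ bits for the $n$th measurement.

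\section{Proof of Theorem \ref{ord-thm}}\label{pf-sec}

\noindent{\em Step 1.} We factor $1-h$. The weight $d_j$ is the value at $0$ of the $j$th Lagrange basis polynomial for the nodes $n_1,\dots,n_r$. Hence
\begin{equation}\label{lagrange}
\sum_{j=1}^rd_j\,p(n_j)=p(0)\qquad\hbox{for every polynomial $p$ of degree less than $r$.}
\end{equation}
Take $p(t)=\binom{t}{k}$ with $0\leq k<r$. The left side is then the coefficient of $u^k$ in $h(1+u)$, and the right side is $1$ for $k=0$ and $0$ otherwise. So $u^r$ divides $1-h(1+u)$, which means that
\begin{equation}\label{factor}
1-h(z)=(1-z)^rg(z)
\end{equation}
for a polynomial $g$ that depends only on $r$ and $\sigma$.

\medskip
\noindent{\em Step 2.} We substitute an operator for $z$. Define $Z:X_N\to X_N$ by
$$Z(w_1,\dots,w_N)=(0,P_2w_1,\dots,P_Nw_{N-1}).$$
Projections do not increase norms, so $\|Z\|\leq1$. The $n$th entry of $Z^lw$ is $P_n\cdots P_{n-l+1}w_{n-l}$ if $n>l$, and is $0$ otherwise. Thus $D_N=I-Z$ and, by \eqref{H-def}, $\mathcal{H}_N=h(Z)$. With $G_N=g(Z)$, the identity \eqref{factor} and the triangle inequality give
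\begin{equation}\label{G-bound}
I-\mathcal{H}_N=D_N^rG_N,\qquad\|G_N\|\leq\|g\|_1.
\end{equation}
This is \eqref{order}.

\medskip
\noindent{\em Step 3.} We check feasibility. By \eqref{H-def}, $\sum_l\|H_{n,l}\|\leq\|h\|_1=\sum_j|d_j|$. As $\sigma\to\infty$, each factor of $d_j$ in \eqref{nodes} has a finite limit,
$$\frac{n_i}{n_i-n_j}\longrightarrow\frac{(i-1)^2}{(i-1)^2-(j-1)^2}.$$
This limit is $1$ when $j=1$, and $0$ when $i=1$. Therefore $d_1\to1$ and $d_j\to0$ for $j\geq2$, so $\|h\|_1\leq1+\epsilon$ once $\sigma$ is large enough. \qed

\section{Explicit constants}\label{const-sec}

Both theorems are now proved. The argument in \cite{GKP} also supplies a numerical bound on $\|G_N\|$ and a threshold for $\sigma$ that is independent of $r$. We recover these from two facts about the scalar filter. Neither fact is new (see \cite{G} and \cite[Section 2.4]{DGK}), and we include proofs by classical tools for completeness.

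\begin{lemma}\label{const-lemma}
For all $r,\sigma\in\N$, the polynomials in \eqref{h-def} and \eqref{factor} satisfy
$$\|h\|_1<\cosh(\pi\sigma^{-1/2})\qquad\hbox{and}\qquad\|g\|_1=g(1)=\frac{n_1\cdots n_r}{r!}.$$
\end{lemma}

\begin{proof}
{\em Step 1.} Let $m=r-1$ and $c_i=1/(\sigma i^2)$, and let the products in this step run over $1\leq i\leq m$. By \eqref{nodes}, $d_1=\prod_i(1+c_i)$, and for $1\leq k\leq m$,
$$|d_{k+1}|=c_k\prod_{i\neq k}(1+c_i)\prod_{i\neq k}\frac{i^2}{|i-k|(i+k)}.$$
The last product equals $2(m!)^2/\big((m-k)!\,(m+k)!\big)$, which is at most $2$. By the product rule, $\|h\|_1\leq F_m'(1)$ for $F_m(z)=z\prod_i(1+c_iz^2)$. The numbers $F_m'(1)$ increase strictly with $m$. By Euler's product formula, $F_m(z)$ tends to $\frac{\sqrt\sigma}{\pi}\sinh(\pi z/\sqrt\sigma)$ locally uniformly in $\mathbb{C}$, so $F_m'(1)\to\cosh(\pi\sigma^{-1/2})$. This proves the first claim.

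\medskip
\noindent{\em Step 2.} As in Descartes' rule of signs, multiplying a nonzero real polynomial $\sum_k p_kz^k$ by $1-z$ adds at least one sign change to its sequence of nonzero coefficients. Indeed, at the first index of each run of equal signs, the new coefficient $p_k-p_{k-1}$ has the sign of that run, while the new leading coefficient has the sign opposite to the last run.

Since $1-h$ has $r+1$ terms, it has at most $r$ sign changes, so \eqref{factor} shows that $g$ has none. As $g(0)=1$, we get $\|g\|_1=g(1)$. Finally, compare coefficients of $u^r$ in $1-h(1+u)=(-u)^rg(1+u)$, and apply \eqref{lagrange} to $p(t)=\binom tr-\frac1{r!}\prod_j(t-n_j)$, which has degree less than $r$:
\[
(-1)^rg(1)=-\sum_{j=1}^rd_j\binom{n_j}{r}=-p(0)=(-1)^r\,\frac{n_1\cdots n_r}{r!}.\qedhere
\]
\end{proof}

Consequently, the algorithm is $\epsilon$-feasible for every $r$ as soon as $\cosh(\pi\sigma^{-1/2})\leq1+\epsilon$, and \eqref{G-bound} becomes
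\begin{equation}\label{sharp}
\sup_N\|G_N\|\leq\frac{n_1\cdots n_r}{r!}.
\end{equation}
This constant cannot be lowered. Since $Z$ is nilpotent, $D_N$ is invertible and $G_N$ is uniquely determined. If $W_n=\R^d$ for all $n$, then $G_N(w,\dots,w)$ has all but at most $\deg g$ of its entries equal to $g(1)w$, so $\|G_N\|\to g(1)$ as $N\to\infty$.

For comparison, the bound in \cite[Section 7]{GKP} is $(2+\epsilon)K\binom{n_r-1}{r-1}$, where $K=n_r-r+1$. The bound \eqref{sharp} is always smaller, because
$$\frac{n_1\cdots n_r}{r!}\leq\binom{n_r}{r}=\frac{n_r}{r}\binom{n_r-1}{r-1}\leq K\binom{n_r-1}{r-1}.$$
For the values $r=3$ and $\sigma=50$ used in \cite[Example 2]{GKP}, it equals $1708.5$, whereas the earlier bound exceeds $7.9\times10^6$.

\section{Reconstruction and error bounds}\label{rec-sec}

We close with the error estimate of \cite[Section 8]{GKP}, now with the constant from \eqref{sharp}.

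\begin{corollary}
Let $\{W_n\}_{n=1}^N$ be a fusion frame with ${\rm dim}(W_n)\leq d^\star$, and let $\mathcal{L}$ be a linear left inverse of $T_N$. Take $\delta,\alpha,C$ as in Theorem \ref{stab-thm}, and $r,\sigma\in\N$ with $\cosh(\pi\sigma^{-1/2})\leq\alpha$. If $\|x\|\leq\delta$ and $q$ is the output of \eqref{alg}, \eqref{H-def} for the inputs $y_n=P_nx$, then
$$\|x-\mathcal{L}q\|\leq C\,\frac{n_1\cdots n_r}{r!}\,\sqrt N\,\|\mathcal{L}D_N^r\|.$$
\end{corollary}

\begin{proof}
By \eqref{noise} and \eqref{G-bound}, $x-\mathcal{L}q=\mathcal{L}(y-q)=\mathcal{L}D_N^rG_Nv$. Lemma \ref{const-lemma} and Theorem \ref{stab-thm} give $\|v\|\leq C\sqrt N$, and \eqref{sharp} bounds $\|G_N\|$.
\end{proof}

The remaining factor $\|\mathcal{L}D_N^r\|$ depends on the geometry of the fusion frame. As in \cite{JP,GKP}, the natural choice of $\mathcal{L}$ is the Sobolev left inverse $(D_N^{-r}T_N)^\dagger D_N^{-r}$, where $\dagger$ denotes the Moore--Penrose inverse.

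\end{document}
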